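\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Existence and Uniqueness of Measure-Valued
Solutions of a Nonlocal Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong and Kawski proved that a standard model of re-entrant manufacturing
has a unique Lagrangian solution, which is also its unique weak solution,
when the initial state and the influx are Borel measures.
We give a short, self-contained proof of their theorem.
The total load is obtained on the whole time interval as the limit of one
increasing sequence. Uniqueness follows from one application of Tonelli's
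theorem. The proof does not decompose the data, treat point masses
separately, or patch together local solutions.
It also covers data with a singular continuous part.
\end{abstract}

\section{Introduction}

This note concerns measure-valued solutions, on a fixed time interval
$[0,T]$, of the initial-boundary value problem
\begin{subequations}\label{model}
\begin{align}
0&=\partial_t\rho+\partial_x\bigl(\alpha(W(t))\,\rho\bigr)
   \quad\text{on }[0,T]\times[0,1],\\
W(t)&=\int_0^1\rho(t,x)\,dx,\\
\rho(0,x)&=\rho_0(x),\qquad \alpha(W(t))\,\rho(t,0)=u(t).
\end{align}
\end{subequations}
The model was proposed in \cite{AM} for semiconductor factories.
Parts enter at $x=0$ at the rate $u$ and leave at $x=1$. They all advance
at the same speed, which is a decreasing function $\alpha$ of the total
load $W$.

Coron, Kawski, and Wang \cite{CKW} proved existence and uniqueness for
$L^1$-data by a contraction argument for the characteristic curves.
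Motivated by impulsive controls, Gong and Kawski \cite{GK} replaced
$\rho_0$ and $u$ by finite measures without singular continuous part.
Their main result is that there is exactly one Lagrangian solution, and
that it is the only weak solution.
The obstacle is that the contraction estimate fails when a heavy point
mass is near the exit. Their proof therefore decomposes the data, sorts
the point masses into large and small ones, and moves the large ones to the
entrance. It solves this modified problem for a short time, cuts the
solution off when a large mass should have left, and restarts.
An induction that tracks thirteen properties joins the pieces.
We know of no other proof for such data.

Similar equations occur in other fields. For the bathtub model of urban
traffic, Huang, Jin, and Zhou \cite{HJZ} obtain well-posedness for data of
bounded variation, starting again from a contraction, and Ameli et al.\
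\cite{Ameli} describe the demand by a measure on pairs of departure times
and trip lengths. For a fluid model of processor sharing, with speed $1/W$,
constant arrival rate, and an initial state without atoms, Gromoll, Robert,
and Zwart \cite{GRZ} construct a maximal solution by a monotone iteration
of the total mass. There are also general uniqueness theorems for
discontinuous ordinary differential equations, see \cite{Bressan,KP}.
None of these results is used below.

Our proof of the theorem of \cite{GK} rests on two observations.
First, a larger load slows the parts down and keeps them in the factory
longer. So the load is a fixed point of an order-preserving map. Because
the interval $[0,1)$ is open at the exit, this map commutes with
\emph{increasing} limits, whether or not there are point masses.
Second, two solutions that agree up to a time $a$ can be separated before a
later time $t$ only by parts that leave during $(a,t]$. The mass of these
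parts tends to zero as $t\downarrow a$, for every finite measure. Since
existence is by then settled, no lower bound on $t-a$ is needed.

Several ingredients are borrowed. Monotone iteration is classical, and
ours is that of \cite{GRZ}, run from below rather than from above.
Our labeling of the parts resembles that of \cite{Ameli}.
Exchanging the order of integration, and using the minimal speed to turn a
gap in position into a gap in time, is the idea behind the contraction
estimates of \cite{CKW,GK}. The notions of solution are those of
\cite{GK}, and we pass between them, as is done there, by the usual
arguments of characteristics and duality. The contribution of this note is
the combination in section~\ref{sec:lag}, which replaces the whole
construction described above.

Section~\ref{sec:setup} rewrites the problem as an equation for the load,
and section~\ref{sec:lag} solves this equation.
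Section~\ref{sec:weak} treats weak solutions, arriving at the complete
statement in theorem~\ref{thm:main}, and recovers the continuity
results of \cite{GK}.

\section{Notation and statement of the problem}\label{sec:setup}

\subsection{Hypotheses, and the notion of Lagrangian solution}

Write $\mathcal M^+(I)$ for the finite nonnegative Borel measures on an
interval $I$. Throughout, $T>0$, the function
$\alpha\colon[0,\infty)\to(0,1]$ is nonincreasing and Lipschitz with
constant $L$, and the initial state $\rho_0\in\mathcal M^+([0,1))$ and the
influx $\mu\in\mathcal M^+((0,T])$ are arbitrary. Set
\[
M=\rho_0([0,1))+\mu((0,T]),\qquad v_{\min}=\alpha(M)>0 .
\]
A \emph{load} is an everywhere defined, Lebesgue measurable function
$W\colon[0,T]\to[0,\infty)$. Its characteristic curves are
\[
X_W(t;s,x)=x+\int_s^t\alpha(W(r))\,dr,\qquad s,t\in[0,T].
\]
This expression is jointly continuous, and it is strictly increasing and
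$1$-Lipschitz in $t$.

\begin{definition}\label{def:lag}
A curve $\rho\colon[0,T]\to\mathcal M^+([0,1))$ is a \emph{Lagrangian
solution} of \eqref{model} if $W(t)=\rho_t([0,1))$ is measurable and, for
all $t\in[0,T]$ and all Borel sets $E\subseteq[0,1)$,
\begin{equation}\label{lag}
\rho_t(E)=\rho_0\bigl(\{x: X_W(t;0,x)\in E\}\bigr)
+\mu\bigl(\{s\in(0,t]: X_W(t;s,0)\in E\}\bigr).
\end{equation}
\end{definition}

\subsection{Posing the problem as an equation for the load}

Label a \emph{part} by the time and place $p=(s,x)$ at which it first
appears. The labels form the set
\[
P=\bigl(\{0\}\times[0,1)\bigr)\cup\bigl((0,T]\times\{0\}\bigr).
\]
Let $m$ be the measure on $P$ that equals $\rho_0$ on the first piece and
$\mu$ on the second, so that $m(P)=M$. Under a load $W$, the part $p$ has
position $X_W(t;p)$ at time $t$. This position is negative exactly when
$t<s$. Hence the right-hand side of \eqref{lag} is
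\begin{equation}\label{push}
\rho^W_t(E):=m\bigl(\{p\in P: X_W(t;p)\in E\}\bigr),
\qquad E\subseteq[0,1).
\end{equation}
The total mass of $\rho_t^W$ is
\[
(\Gamma W)(t):=m(A_W(t)),\quad\text{where}\quad
A_W(t)=\{p=(s,x)\in P: s\le t,\ X_W(t;p)<1\}.
\]
The set $\{(t,p):p\in A_W(t)\}$ is Borel, so $\Gamma W$ is a Borel
measurable load, with values in $[0,M]$.
Definition~\ref{def:lag} now reads:
\emph{the Lagrangian solutions are exactly the curves $\rho^W$ for which
$\Gamma W=W$.}

\section{The total load and Lagrangian solutions}\label{sec:lag}

\subsection{Existence on the whole time interval}

\begin{lemma}\label{lem:exist}
The map $\Gamma$ has a least fixed point.
\end{lemma}

\begin{proof}
If $U\le V$ are loads, then $X_U(t;p)\ge X_V(t;p)$ whenever $s\le t$. Thus
$A_U(t)\subseteq A_V(t)$ and $\Gamma U\le\Gamma V$. It follows that the
sequence
\[
W_0=0,\qquad W_{n+1}=\Gamma W_n
\]
increases pointwise to a load $W\le M$, and that it stays below every fixed
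point of $\Gamma$.

For $s\le t$, the positions $X_{W_n}(t;p)$ decrease to $X_W(t;p)$, by
dominated convergence. The limit of a nonincreasing sequence is less than
$1$ if and only if one of its terms is. So $A_W(t)$ is the increasing union
of the sets $A_{W_n}(t)$, and for every $t$
\[
(\Gamma W)(t)=\lim_{n\to\infty}m(A_{W_n}(t))
=\lim_{n\to\infty}W_{n+1}(t)=W(t).\qedhere
\]
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
The map $\Gamma$ has only one fixed point.
\end{lemma}

\begin{proof}
Let $W$ be the least fixed point, and let $V\ge W$ be any fixed point.
The function $d(t)=\int_0^t(V-W)\,dr$ is continuous and nondecreasing, and
for $p=(s,x)$
\begin{equation}\label{gap}
0\le X_W(r;p)-X_V(r;p)\le L\,d(r)\qquad\text{whenever } s\le r .
\end{equation}
If $d(T)=0$, then $X_V=X_W$, and so $V=\Gamma V=\Gamma W=W$.
Suppose instead that $d(T)>0$. Let $a<T$ be the largest zero of $d$, and
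let $t\in(a,T]$. For $r\in(a,t]$ we have $V(r)-W(r)=m(D_r)$, where
\[
D_r=A_V(r)\setminus A_W(r)=\{p: s\le r,\ X_V(r;p)<1\le X_W(r;p)\}.
\]
These sets have two properties.

\smallskip
(i) \emph{Each part lies in $D_r$ only for a short time.}
If $p\in D_r$, then $1\le X_W(r;p)<1+L\,d(t)$ by \eqref{gap}.
Since $W\le M$, the position $X_W(\cdot\,;p)$ increases at a rate of at
least $v_{\min}$. So for fixed $p$, the time $r$ is confined to an interval
of length at most $L\,d(t)/v_{\min}$.

\smallskip
(ii) \emph{Only parts that leave during $(a,t]$ occur}, that is,
\[
D_r\subseteq B_t:=\{p\in P: X_W(a;p)<1\le X_W(t;p)\}.
\]
Indeed, let $p\in D_r$. Then $X_W(t;p)\ge X_W(r;p)\ge1$.
If $s>a$, then $X_W(a;p)<0$. If $s\le a$, then \eqref{gap} and $d(a)=0$
give $X_W(a;p)=X_V(a;p)\le X_V(r;p)<1$.

\smallskip
By Tonelli's theorem, (ii), and (i),
\[
0<d(t)=\int_a^t m(D_r)\,dr
=\int_{B_t}\int_a^t\chi_{D_r}(p)\,dr\,dm(p)
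\le m(B_t)\,\frac{L\,d(t)}{v_{\min}} .
\]
Hence $L\,m(B_t)\ge v_{\min}$ for every $t\in(a,T]$. But each
$X_W(\cdot\,;p)$ is continuous, so the sets $B_t$ decrease to the empty set
as $t\downarrow a$. Since $m$ is finite, $m(B_t)\to0$, a contradiction.
\end{proof}

\subsection{The Lagrangian solution and its semiflow}

Together with the last sentence of section~\ref{sec:setup}, the two lemmas
prove the following.

\begin{theorem}\label{thm:lag}
Problem \eqref{model} has exactly one Lagrangian solution on $[0,T]$.
\end{theorem}

\begin{remark}
The structural properties established in \cite{GK} can be read off from
\eqref{push}. Let $r\le t$. A part in $A_W(t)$ with $s\le r$ also lies in
$A_W(r)$, and $X_W(t;p)=X_W(t;r,X_W(r;p))$. This gives the semigroup
property
\[
\rho_t(E)=\rho_r\bigl(\{x: X_W(t;r,x)\in E\}\bigr)
+\mu\bigl(\{s\in(r,t]: X_W(t;s,0)\in E\}\bigr).
\]
Moreover, the maps $x\mapsto X_W(t;0,x)$ and $s\mapsto X_W(t;s,0)$ are
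bi-Lipschitz, so they preserve the classes of absolutely continuous and of
pure point measures. Thus if the data have no singular continuous part,
then neither has $\rho_t$.
\end{remark}

\section{Weak solutions: definition, existence, and uniqueness}
\label{sec:weak}

\subsection{The weak formulation}

Let $\Psi$ be the set of functions
$\varphi\colon[0,T]\times[0,1]\to\mathbb R$ that vanish at $x=1$, have a
jointly continuous derivative $\partial_x\varphi$, and are Lipschitz in
$t$, uniformly in $x$. (Remark~\ref{rem:test} removes the uniformity.)
Such functions are Lipschitz on the rectangle.

\begin{definition}
A curve $\rho\colon[0,T]\to\mathcal M^+([0,1))$ is a \emph{weak solution}
of \eqref{model} if $W(t)=\rho_t([0,1))$ is integrable and, for all
$\tau\in[0,T]$ and $\varphi\in\Psi$,
\begin{multline}\label{weak}
\int_0^\tau\!\!\int_{[0,1)}
\bigl(\partial_t\varphi+\alpha(W(t))\,\partial_x\varphi\bigr)\,d\rho_t\,dt\\
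=\int_{[0,1)}\varphi(\tau,x)\,d\rho_\tau(x)
-\int_{[0,1)}\varphi(0,x)\,d\rho_0(x)
-\int_{(0,\tau]}\varphi(s,0)\,d\mu(s).
\end{multline}
\end{definition}

The two integrals against the data add up to
$\int_{\{s\le\tau\}}\varphi(p)\,dm(p)$.

\subsection{Existence of a weak solution}

\begin{theorem}\label{thm:weak}
The Lagrangian solution is a weak solution.
\end{theorem}

\begin{proof}
Let $\rho=\rho^W$ with $W=\Gamma W\le M$, and fix $\tau$ and $\varphi$.
The function $G=\partial_t\varphi+\alpha(W)\,\partial_x\varphi$ is bounded
and Borel on the Borel set where $\partial_t\varphi$ exists.
Fix a part $p=(s,x)$ with $s\le\tau$, put $\gamma=X_W(\cdot\,;p)$, and let
$e$ be the last time in $[s,\tau]$ at which $\gamma\le1$.
The function $g(t)=\varphi(t,\gamma(t))$ is Lipschitz on $[s,e]$.
For almost every $t\in(s,e)$, the derivative $g'(t)$ exists and
$\gamma'(t)=\alpha(W(t))$. At such a time, the mean value theorem in $x$
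gives
\[
\frac{\varphi(t+\varepsilon,\gamma(t))-\varphi(t,\gamma(t))}{\varepsilon}
=\frac{g(t+\varepsilon)-g(t)}{\varepsilon}
-\partial_x\varphi(t+\varepsilon,\theta_\varepsilon)\,
\frac{\gamma(t+\varepsilon)-\gamma(t)}{\varepsilon}
\]
with $\theta_\varepsilon$ between $\gamma(t)$ and $\gamma(t+\varepsilon)$.
Letting $\varepsilon\to0$ shows that $G(t,\gamma(t))$ is defined and equals
$g'(t)$. If $p\in A_W(\tau)$, then $e=\tau$. Otherwise $\gamma(e)=1$, and
so $g(e)=0$. In both cases the identity $\int_s^e g'\,dt=g(e)-g(s)$ reads
\[
\int_0^\tau\chi_{A_W(t)}(p)\,G(t,X_W(t;p))\,dt
=\chi_{A_W(\tau)}(p)\,\varphi(\tau,X_W(\tau;p))-\varphi(p).
\]
Integrate over $\{s\le\tau\}$ with respect to $m$. By Fubini's theorem and
\eqref{push}, $G$ is defined $d\rho_t\,dt$-almost everywhere, and the
result is \eqref{weak}.
\end{proof}

\subsection{Uniqueness, and the main theorem}

\begin{theorem}\label{thm:main}
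For every $\rho_0\in\mathcal M^+([0,1))$ and every
$\mu\in\mathcal M^+((0,T])$, problem \eqref{model} has exactly one
Lagrangian solution and exactly one weak solution on $[0,T]$, and the two
coincide.
\end{theorem}

\begin{proof}
By theorems \ref{thm:lag} and \ref{thm:weak}, it remains to show that every
weak solution $\rho$ is Lagrangian. Put $W(t)=\rho_t([0,1))$. Fix
$\tau\in[0,T]$ and $f\in C^1(\mathbb R)$ with compact support in
$(-\infty,1)$, and let
\[
\varphi(t,x)=f\Bigl(x+\int_{\min\{t,\tau\}}^{\tau}\alpha(W(r))\,dr\Bigr).
\]
Then $\varphi\in\Psi$, since $0<\alpha\le1$. For almost every $t<\tau$ and
all $x$ we have $\partial_t\varphi+\alpha(W(t))\,\partial_x\varphi=0$.
So \eqref{weak} becomes
\[
\int_{[0,1)}f\,d\rho_\tau=\int_{\{s\le\tau\}}f(X_W(\tau;p))\,dm(p)
=\int_{[0,1)}f\,d\rho^W_\tau .
\]
These functions $f$, which need not vanish at $0$, determine a finite
measure on $[0,1)$. Hence $\rho_\tau=\rho^W_\tau$ for every $\tau$, which
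is \eqref{lag}.
\end{proof}

\begin{remark}\label{rem:test}
In \cite{GK}, each $\varphi(\cdot,x)$ is required to be Lipschitz, with no
mention of uniformity in $x$. Without uniformity, the left-hand side of
\eqref{weak} need not exist. Theorem~\ref{thm:main} remains true if one
admits every such $\varphi$ for which $G$ is $d\rho_t\,dt$-integrable.
Additional test functions do not affect uniqueness. In the proof of
theorem~\ref{thm:weak}, $\varphi$ is still continuous, and
\[
|g(t')-g(t)|\le C_t\,|t'-t|,\qquad
C_t=\operatorname{Lip}\varphi(\cdot,\gamma(t))+\max|\partial_x\varphi|<\infty .
\]
By Stepanov's theorem, such a pointwise Lipschitz function is
differentiable almost everywhere. It also maps null sets to null sets,
being Lipschitz on each set $\{t:C_t\le n\}$. As before,
$g'=G(\cdot,\gamma)$ almost everywhere, and by Fubini's theorem this is
integrable for $m$-almost every $p$. A continuous function on a compact
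interval that is differentiable almost everywhere, has an integrable
derivative, and maps null sets to null sets is absolutely continuous
\cite[Chapter~3]{Leoni}. So $\int_s^e g'\,dt=g(e)-g(s)$ for these $p$, and
the rest of the proof is unchanged.
\end{remark}

\subsection{Regularity of the solution}

Continuity is measured in \cite{GK} by the seminorm
$\phi(\nu)=\sup_f\bigl|\int_{[0,1)}fh\,d\nu\bigr|$. Here
$h(x)=\min\{x,1-x\}$, and $f$ ranges over the $1$-Lipschitz functions from
$[0,1)$ to $[0,1]$. The following estimates contain both regularity
theorems proved there: continuity in time, and short-time closeness of
solutions with close initial states.

\begin{theorem}
Let $\rho$ and $\tilde\rho$ be the solutions for data of total mass $M$ and
$\tilde M$. For all $r,t\in[0,T]$,
\[
\phi(\rho_t-\rho_r)\le 2M|t-r|
\qquad\text{and}\qquad
\phi(\rho_t-\tilde\rho_t)\le\phi(\rho_0-\tilde\rho_0)+2(M+\tilde M)\,t .
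\]
\end{theorem}

\begin{proof}
Extended by zero, $fh$ is $2$-Lipschitz on $\mathbb R$. By \eqref{push},
\[
\int_{[0,1)} fh\,d\rho_t=\int_P(fh)(X_W(t;p))\,dm(p).
\]
Since $X_W$ is $1$-Lipschitz in $t$, the first estimate follows.
The second follows from the first, with $r=0$, by the triangle inequality.
\end{proof}

\section{Conclusion and outlook}

A contraction argument proves existence and uniqueness together, and so it
needs the exiting mass to be small on each of finitely many time intervals
that cover $[0,T]$. This is what makes large point masses troublesome.
Once existence comes from monotonicity, smallness is needed only
immediately after a single instant, and every finite measure provides it.

The argument uses that all parts in the factory contribute equally to the
load. If the load is weighted by position, the map $\Gamma$ need not
preserve order. It would be interesting to have a comparably short proof
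for such models with measure data.

\end{document}
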